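\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sL{{\mathcal L}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\End{{\mathcal E}nd\,}
\newcommand\sHom{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Complete families of vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

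\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the size of complete subvarieties in moduli spaces of vector bundles. Let $S$ be a smooth complex projective surface with an ample divisor $H$. Let $M$ be the Gieseker--Maruyama moduli space of semistable sheaves of rank $r\ge 2$ with given determinant and given discriminant $\Delta=2rc_2-(r-1)c_1^2$. For large $\Delta$ it is irreducible of the expected dimension
$$d=\Delta-(r^2-1)\chi(\sO_S),$$
see [GL96], [OG96]. How large can a closed subvariety $Z\subset M$ be if it parametrises only locally free sheaves? O'Grady [OG96] proved that
$$\dim Z\le \lambda\Delta+O(\sqrt\Delta)$$
with a constant $\lambda<1$ depending on the rank, and based his proof of irreducibility on this estimate; see also [HL10, Chapter 9]. The value given by his method is close to $1$, whereas spaces of extensions only show that one cannot go below $1/2$. To my knowledge the best value has remained unknown.

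We show that it is $1/2$ for surfaces with $p_g>0$. More precisely (Theorem \ref{main}), on every such surface
$$\dim Z\le \tfrac12\Delta+c\,(\sqrt\Delta+1),$$
where $c$ depends only on $S$, $H$ and $r$. The coefficient $1/2$ is optimal for every $r$ and $H$ as soon as the Picard number of $S$ is at least two. So is the order of the error term, unless $K_S$ is numerically proportional to $H$. On K3 and abelian surfaces a complete family of stable bundles has dimension at most $d/2+r-1$, and this bound is attained on K3 surfaces in every rank. Surfaces with $p_g=0$ are not covered, and for them the problem remains open.

The main point is that the holomorphic $2$-form of Mukai [Mu84] and Tyurin [Ty88], attached to a suitable $2$-form on $S$, has rank at most $2r-2$ on every complete family of vector bundles. To see this we regard a bundle on $T\times S$ as a family of bundles on $T$ parametrised by $S$. By Hodge symmetry, the conjugate of the Mukai--Tyurin form is the trace of a product of two Kodaira--Spencer classes of this second family. Such a trace has vanishing $r$-th power. The algebraic identity behind this is the nilpotence relation found in supersymmetric gauge theory by Cachazo--Douglas--Seiberg--Witten [CDSW02], see also [EK03]; we include a short proof of the version we need. The Mukai--Tyurin form may have a large kernel at bundles which are very unstable along the canonical curve. We deal with these by elementary modifications, a technique going back to Langton [La75] which is also central in [OG96]. The last section contains the examples.

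\section{Preliminaries}

\noindent
{\bf (2.1).} For a vector bundle $E$ of rank $r$ on a smooth projective surface $S$ we have $\Delta(E)=c_2(\End E)$, and Riemann--Roch reads
$$\chi(\End E)=r^2\chi(\sO_S)-\Delta(E).$$
Let $E$ be $\mu$-semistable with respect to $H$. Then $\Delta(E)\ge0$ by Bogomolov's inequality, and $\End E$ is $\mu$-semistable of degree $0$. The Le Potier--Simpson estimate therefore gives a number $c_0$, depending only on $S,H,r$, such that
$$h^0(\End E\otimes\sO_S(mH))\le c_0(m+1)^2\qquad\text{for all } m\ge0 .$$
See [HL10, 3.1, 3.3, 3.4].

A vector bundle $G$ on a smooth curve of genus $g$ satisfies $h^0(G)\le \rk G\cdot\max(0,\mu_{\max}(G)+1)$, and $H^1(G)=0$ if $\mu_{\min}(G)>2g-2$. Both $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products.

\vskip .2cm\noindent
{\bf (2.2).} Let $E$ be a vector bundle of rank $r$ on a compact complex manifold $X$. Cup product and composition make $H^*(X,\End E)$ a graded algebra, with a trace map to $H^*(X,\sO_X)$. We write $a_0$ for the trace-free part of a class $a$.

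Let $\sE$ be a vector bundle on $T\times X$, with $T$ a manifold, and let $E_t$ be its restriction to $\{t\}\times X$. We denote by $\Theta_{T,t}$ the tangent space at $t$ and by
$$\kappa_t:\Theta_{T,t}\to H^1(X,\End E_t)$$
the Kodaira--Spencer map. The square of a class in $H^1(\End E_t)$ is the obstruction to extending the corresponding deformation to second order [HL10, 2.A]. Since $T$ is smooth, any two classes $a,b$ in the image of $\kappa_t$ satisfy
$$a^2=b^2=ab+ba=0. \eqno(*)$$
We say that $\sE$ has {\it constant determinant} if the line bundles $\det E_t$ are all isomorphic. In that case $\tr\circ\,\kappa_t=0$.

\vskip .2cm\noindent
{\bf (2.3).} Suppose in addition that $T$ and $X$ are compact K\"ahler. The real class $c_2(\End\sE)$ has two Hodge--K\"unneth components
$$\delta'\in H^0(T,\Omega^2_T)\otimes H^2(X,\sO_X),\qquad \delta''\in H^2(T,\sO_T)\otimes H^0(X,\Omega^2_X),$$
which are complex conjugate to each other. Up to a non-zero factor, $c_2(\End\sE)$ is the trace of the square of the trace-free part of the Atiyah class of $\sE$. Contracting the Atiyah class with $v\in\Theta_{T,t}$ along $\{t\}\times X$ gives $\kappa_t(v)$; see [HL10, 10.1]. Consequently
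$$\delta'(v,w)=\gamma\,\tr\big(\kappa_t(v)_0\,\kappa_t(w)_0\big)\in H^2(X,\sO_X)$$
for all $v,w\in\Theta_{T,t}$, with a constant $\gamma\ne0$. The same formula holds for $\delta''$, with the roles of $T$ and $X$ interchanged.

\vskip .2cm\noindent
{\bf (2.4).} The {\it boundary} $\partial M\subset M$ is the set of points which can be represented by a semistable sheaf that is not locally free. Subvarieties are irreducible. We need the following fact.

{\it For every closed subvariety $Z\subset M$ there are a projective manifold $T$ and a flat family $\sE$ of semistable sheaves on $T\times S$ whose classifying map $f:T\to M$ has image $Z$.}

This follows from the usual device of perturbing the linearisation. Recall from [HL10, 4.3, 4.4] that the moduli space is the quotient by $SL(V)$ of a closed subscheme $R$ of a Quot scheme. Semistability of a point of $R$ means that certain integers $\theta(V')$, attached to the subspaces $0\ne V'\subsetneq V$, are non-negative. Let $n=\dim V$ and consider $R\times\bP(V)^{n+1}$, where $\bP(V)$ is the space of lines. Give the polarisation of $R$ a weight $N>n(n+1)$. For a point with lines $b_0,\dots,b_n$ the Hilbert--Mumford criterion then concerns the numbers
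$$N\theta(V')+(n+1)\dim V'-n\cdot\#\{i \mid b_i\subset V'\}.$$
They never vanish, and they have the sign of $\theta(V')$ if $\theta(V')\neq0$. They are positive if $\theta(V')\ge0$ and the $b_i$ are in general position. Hence all semistable points are stable, and the stable locus maps onto $R^{ss}$. The stabiliser in $GL(V)$ of a stable point is the group of units of an algebra. It is thus connected, and so consists of the scalars. Therefore the stable locus is a principal $PGL(V)$-bundle over a projective scheme. The scalars act trivially on the universal sheaf twisted by $\sO(1)$ from the first factor $\bP(V)$, so this sheaf descends [HL10, 4.2]. It remains to desingularise a suitable component of the preimage of $Z$.

If $Z\cap\partial M=\emptyset$, then $\sE$ is a vector bundle. Since $\ker\kappa_t\subset\ker df_t$, we have $\dim Z\le\rk\kappa_t$ for general $t$.

\section{The rank of the Mukai--Tyurin form}

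Throughout this section $S$ is a smooth projective surface with $p_g>0$. We begin with the nilpotence relation of [CDSW02] in cohomological form.

\begin{lemma}\label{nil}
Let $F$ be a vector bundle of rank $r$ on a compact complex manifold $T$. Let $a,b\in H^1(T,\End F)$ satisfy $(*)$. Then in $H^*(T,\sO_T)$
$$\tr(ab)^{r+1}=0\qquad\text{and}\qquad \tr(a_0b_0)^r=0 .$$
\end{lemma}

\begin{proof}
Represent $ab$ by a $\bar\partial$-closed $(0,2)$-form $\eta$ with values in $\End F$. Locally $\eta$ is an $r\times r$ matrix over the commutative ring of forms of even degree, so its elementary symmetric function of degree $r+1$ vanishes. By Newton's identities, $\tr(\eta)^{r+1}$ is a rational linear combination of products of the closed forms $\tr(\eta^j)$, each product containing a factor with $j\ge2$. But
$$(ab)^2=-a^2b^2=0,$$
so all these factors are $\bar\partial$-exact. This proves the first equation.

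For the second, take a two-dimensional complex torus $A$ and a basis $\alpha,\beta$ of $H^1(A,\sO_A)$, and pull everything back to $T\times A$. A scalar class of degree one anticommutes with all classes of degree one. So $(*)$ is preserved when scalar classes are added to $a$ and $b$, and in particular it holds for $a_0+\alpha$ and $b_0+\beta$. Put $s=\tr(a_0b_0)$. The first equation gives
$$0=(s+r\alpha\beta)^{r+1}=s^{r+1}+r(r+1)\,s^r\alpha\beta .$$
By the K\"unneth formula, $s^r=0$.
\end{proof}

\begin{setup}\label{omega}
Choose a basis $\omega_1,\dots,\omega_{p_g}$ of $H^0(K_S)$ such that $\int_S\bar\omega_i\wedge\omega_j$ is the identity matrix. Choose a point $x$ at which some $\omega_i$ does not vanish, and a basis $u_1,u_2$ of $\Theta_{S,x}$. We put
$$\lambda_i=\omega_i(u_1,u_2),\qquad \omega=\sum_i\bar\lambda_i\,\omega_i\ne0 ,$$
and keep this form fixed from now on. For a vector bundle $E$ on $S$ let
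$$B_\omega(a,b)=\int_S\tr(ab)\wedge\omega,\qquad a,b\in H^1(\End E).$$
This is the alternating form of Mukai and Tyurin. Given a family of bundles, we denote by $\tau_t$ the pull-back of $B_\omega$ to $\Theta_{T,t}$ under $\kappa_t$.
\end{setup}

\begin{theorem}\label{rank}
Let $T$ be a compact K\"ahler manifold and $\sE$ a vector bundle of rank $r$ on $T\times S$ with constant determinant. Then $\tau_t$ has rank at most $2r-2$ for every $t\in T$.
\end{theorem}

\begin{proof}
In the notation of (2.3), write $\delta'=\sum\varphi_i\otimes\bar\omega_i$ with holomorphic $2$-forms $\varphi_i$ on $T$. The Kodaira--Spencer classes $\kappa_t(v)$ are trace-free. Hence $\gamma\tau_t$ is the value at $t$ of the holomorphic form
$$\varphi=\int_S\delta'\wedge\omega=\sum_i\bar\lambda_i\varphi_i .$$
On the other hand $\delta''=\sum\bar\varphi_i\otimes\omega_i$, so that
$$\delta''(u_1,u_2)=[\bar\varphi]\in H^2(T,\sO_T).$$
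Now view $\sE$ as a family of bundles on $T$ parametrised by $S$. Let $F$ be its restriction to $T\times\{x\}$, and let $a,b\in H^1(T,\End F)$ be the Kodaira--Spencer classes of $u_1,u_2$. They satisfy $(*)$, and $[\bar\varphi]=\gamma\tr(a_0b_0)$ by (2.3). Lemma \ref{nil} shows that $\bar\varphi^r$ is $\bar\partial$-exact. On a compact K\"ahler manifold the conjugate of a non-zero holomorphic form is never $\bar\partial$-exact. Thus $\varphi^r=0$.
\end{proof}

\begin{remark}
The forms $\omega$ obtained from the various points $x$ span $H^0(K_S)$. So for an arbitrary holomorphic $2$-form on $S$ the corresponding rank is at most $(2r-2)p_g$. Local freeness is essential. For instance, a fine compact moduli space of stable sheaves on a K3 surface is symplectic, whatever its dimension.
\end{remark}

The next proposition converts a bound on the rank into a bound on the dimension. It does not assume any stability.

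\begin{proposition}\label{lin}
Let $\omega$ be any non-zero holomorphic $2$-form on $S$, with divisor $C$. Let $F$ be a vector bundle on $S$, and let $\sA$ be either $\End F$ or its trace-free part. If $B_\omega$ has rank at most $2\rho$ on a subspace $U\subset H^1(\sA)$, then
$$\dim U-h^0(\sA)\le -\tfrac12\chi(\sA)+\tfrac12h^0(\sA\otimes K_S|_C)+\rho .$$
\end{proposition}

\begin{proof}
Let $k$ be the dimension of the kernel of $B_\omega$ on $H^1(\sA)$. Then
$$\dim U-2\rho\le\dim(U\cap U^\perp)\le\dim U^\perp\le h^1(\sA)-\dim U+k .$$
The trace pairing makes $\sA$ self-dual. By Serre duality, the kernel of $B_\omega$ is the kernel of the multiplication map $\omega:H^1(\sA)\to H^1(\sA\otimes K_S)$. The sequence
$$0\to\sA\to\sA\otimes K_S\to\sA\otimes K_S|_C\to0$$
therefore gives
$$k=h^0(\sA\otimes K_S|_C)-h^0(\sA\otimes K_S)+h^0(\sA).$$
Since $h^0(\sA\otimes K_S)=h^2(\sA)$, we obtain
$$h^1(\sA)+k=-\chi(\sA)+2h^0(\sA)+h^0(\sA\otimes K_S|_C),$$
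and the claim follows.
\end{proof}

\begin{corollary}\label{K3}
Let $S$ be a K3 surface or an abelian surface. Let $Z\subset M$ be a closed subvariety which is disjoint from $\partial M$ and contains a stable point. Then
$$\dim Z\le \tfrac12 d+r-1 .$$
\end{corollary}

\begin{proof}
Take $T$ and $\sE$ as in (2.4), and a general point $t\in T$. Let $\sA$ be the trace-free part of $\End E_t$ and $U$ the image of $\kappa_t$. Then $h^0(\sA)=0$, $-\chi(\sA)=d$ and $C=0$. Apply Proposition \ref{lin} with $\rho=r-1$, which is allowed by Theorem \ref{rank}.
\end{proof}

\section{A bound for complete families}

On a general surface we have no sufficiently good estimate for the term $h^0(\sA\otimes K_S|_C)$ in Proposition \ref{lin}, because a stable bundle can be very unstable along a given curve. We shall modify the family along $C$ until this term is small. Completeness and semistability are lost in the process, but the bound on the rank of $\tau_t$ survives.

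\begin{setup}\label{adm}
Let $S$ and $\omega$ be as in (\ref{omega}). Choose a sequence of blow-ups $\pi:\tilde S\to S$ such that all irreducible components of the divisor $C$ of the $2$-form $\pi^*\omega$ are smooth. Write $K=K_{\tilde S}=\sO(C)$. For families on $\tilde S$, the form $\tau_t$ is defined by means of $\pi^*\omega$. Fix a number $J_0\ge1$ with
$$|\Gamma^2|+|K\cdot\Gamma|\le J_0$$
for all components $\Gamma$ of $C$. A {\it constant} is a positive number depending only on $S,H,r$ and these choices.

An {\it admissible family} is a vector bundle $\sF$ of rank $r$ on $T\times\tilde S$, with $T$ a smooth irreducible quasi-projective variety, such that $\tau_t$ has rank at most $2r-2$ for all $t$. We put $\Delta(\sF)=\Delta(F_t)$ and define the {\it excess} of $\sF$ as
$$\varepsilon(\sF)=\rk\kappa_t-h^0(\End F_t)-\tfrac12\Delta(\sF),\qquad t\in T\text{ general}.$$
It does not change when $T$ is replaced by a dense open subset.
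\end{setup}

\begin{lemma}\label{mod}
Let $\sF$ be an admissible family, $\Gamma$ a component of $C$, and $J\ge J_0$. Let
$$0\to\sL\to\sF|_{T\times\Gamma}\to\sQ\to0$$
be an exact sequence of non-zero vector bundles with $\mu_{\min}(L_t)-\mu_{\max}(Q_t)>J$ for all $t$. Then $\sF'=\ker(\sF\to\sQ)$ is an admissible family, and
$$\Delta(\sF')\le\Delta(\sF)-J,\qquad \varepsilon(\sF)\le\varepsilon(\sF')+r^2J_0 .$$
\end{lemma}

\begin{proof}
Let $l$ and $q$ be the ranks of $\sL$ and $\sQ$, and let $z$ be a local equation of $\Gamma$ in $\tilde S$. Locally $\sF$ has a frame $e_1,\dots,e_r$ whose first $l$ members span $\sL$ along $T\times\Gamma$. Then $e_1,\dots,e_l,ze_{l+1},\dots,ze_r$ is a frame of $\sF'$, which is thus locally free.

Fix $t$ and drop it from the notation. Let $\sP\subset\End F$ be the sheaf of endomorphisms preserving $F'$. Using the frames one finds exact sequences
$$0\to\sP\to\End F\to\sHom(L,Q)\to0, \eqno(1)$$
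$$0\to\sP\to\End F'\to G\to0,\qquad G=\sHom(Q,L)\otimes\sO_\Gamma(\Gamma). \eqno(2)$$
Given $v\in\Theta_{T,t}$, differentiate the coefficients with respect to such a frame in the direction $v$. The differences of the resulting local operators $\sF\to F$ form a cocycle representing $\kappa(v)$. Since $z$ does not depend on $t$, the operators restrict to the analogous operators $\sF'\to F'$. So the cocycle has values in $\sP$, and it also represents the Kodaira--Spencer class $\kappa'(v)$ of $\sF'$. In other words, both $\kappa$ and $\kappa'$ are induced by one linear map
$$\hat\kappa:\Theta_{T,t}\to H^1(\sP).$$
The trace pairings of $\End F$ and $\End F'$ agree on $\sP$. Hence the two families have the same form $\tau_t$, and $\sF'$ is admissible.

Put $e=\deg\sHom(Q,L)$, so that $e>lqJ$. From (1), (2) and Riemann--Roch,
$$\Delta(F)-\Delta(F')=\chi(G)-\chi(\sHom(L,Q))=2e+lq\,\Gamma^2\ge J .$$
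Let $g$ be the genus of $\Gamma$. Then $\mu_{\min}(G)>J+\Gamma^2\ge K\cdot\Gamma+\Gamma^2=2g-2$. Thus $H^1(G)=0$ and
$$h^0(G)=e+lq(\Gamma^2+1-g)=\tfrac12\big(\Delta(F)-\Delta(F')\big)-\tfrac12lq\,K\cdot\Gamma . \eqno(3)$$
By (2), the kernel of $H^1(\sP)\to H^1(\End F')$ has dimension $h^0(G)-h^0(\End F')+h^0(\sP)$. By (1), $h^0(\sP)\le h^0(\End F)$. Therefore
$$\rk\kappa\le\rk\hat\kappa\le\rk\kappa'+h^0(G)-h^0(\End F')+h^0(\End F).$$
For general $t$, this and (3) give $\varepsilon(\sF)\le\varepsilon(\sF')-\frac12lq\,K\cdot\Gamma$.
\end{proof}

The following lemma limits the number of modifications.

\begin{lemma}\label{low}
There is a constant $b$ with the following property. Let $E$ be a $\mu$-semistable bundle of rank $r$ on $S$, and let $F$ be a vector bundle with $\pi^*E(-mC)\subset F\subset\pi^*E$ for some $m\ge1$. Then $\Delta(F)\ge-bm^2$.
\end{lemma}

\begin{proof}
Choose $j$ such that $j\pi^*H-C$ is linearly equivalent to an effective divisor. Then
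$$\End F\subset\End F\otimes K\subset\pi^*(\End E)((m+1)C)\subset\pi^*\big(\End E\otimes\sO_S((m+1)jH)\big).$$
By (2.1), both $h^0(\End F)$ and $h^2(\End F)=h^0(\End F\otimes K)$ are at most a constant times $m^2$. Now use
$$\Delta(F)\ge r^2\chi(\sO_S)-h^0(\End F)-h^2(\End F).$$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a smooth complex projective surface with $p_g>0$, let $H$ be ample and $r\ge2$. There is a number $c=c(S,H,r)$ with the following property. Let $M$ be the moduli space of semistable sheaves of rank $r$ with any given determinant and discriminant $\Delta$. Then every closed subvariety $Z\subset M$ disjoint from $\partial M$ satisfies
$$\dim Z\le\tfrac12\Delta+c\,(\sqrt\Delta+1).$$
\end{theorem}

\begin{proof}
Take $T$ and $\sE$ as in (2.4), and let $\sF_0$ be the pull-back of $\sE$ to $T\times\tilde S$. Pulling back by $\pi$ changes neither the cohomology of $\End E_t$, nor $\kappa_t$, nor $\tau_t$. So $\sF_0$ is admissible by Theorem \ref{rank}. By (2.1) and (2.4),
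$$\dim Z\le\tfrac12\Delta+c_0+\varepsilon(\sF_0).$$
Let $n=\lceil\sqrt\Delta\,\rceil+1$. We have to bound $\varepsilon(\sF_0)$ by a constant times $n$. Put
$$J=(b+J_0+1)\,n .$$

We construct admissible families $\sF_1,\sF_2,\dots$ inductively. Given $\sF_m$, we shrink $T$ so that, for every component $\Gamma$ of $C$, the Harder--Narasimhan filtrations of the bundles $F_{m,t}|_\Gamma$ come from a filtration of $\sF_m|_{T\times\Gamma}$ by subbundles [HL10, 2.3]. Suppose that in one of these filtrations two consecutive slopes differ by more than $J$. Then we apply Lemma \ref{mod} to the corresponding subbundle and call the result $\sF_{m+1}$. Otherwise we stop.

By construction
$$\pi^*E_t(-mC)\subset F_{m,t}\subset\pi^*E_t\qquad\text{and}\qquad\Delta(\sF_m)\le\Delta-mJ .$$
If $\sF_n$ were defined, we would have $\Delta(\sF_n)\le n^2-nJ<-bn^2$, contrary to Lemma \ref{low}. So the process stops at some $m<n$, and
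$$\varepsilon(\sF_0)\le\varepsilon(\sF_m)+r^2J_0\,n .$$

Let $F=F_{m,t}$ with $t$ general. Proposition \ref{lin}, applied on $\tilde S$ to $\sA=\End F$ and to the image of the Kodaira--Spencer map of $\sF_m$, yields
$$\varepsilon(\sF_m)\le\tfrac12h^0(\End F\otimes K|_C)+r-1-\tfrac12r^2\chi(\sO_S).$$
Since the process has stopped, $\mu_{\max}(\End F|_\Gamma)\le(r-1)J$ for all components $\Gamma$. The sheaf $K|_C$ has a fixed finite filtration whose quotients are line bundles on the smooth curves $\Gamma$. By (2.1), $h^0(\End F\otimes K|_C)$ is therefore at most a constant times $J$, hence at most a constant times $n$. This completes the proof.
\end{proof}

\begin{remark}
The proof applies to any family of $\mu$-semistable bundles with constant determinant over a projective manifold. It shows that the rank of the Kodaira--Spencer map is at most $\frac12\Delta+c(\sqrt\Delta+1)$.
\end{remark}

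\section{Sharpness of the bounds}

Complete families of extensions are well known from the study of changes of polarisation, see e.g.\ [Qi93]. We verify that they reach the bound of Theorem \ref{main} for every fixed $H$ and in every rank.

\begin{proposition}\label{sharp}
Let $(S,H)$ be a polarised surface of Picard number at least two, and let $r\ge2$. There are a number $c'$ and moduli spaces $M$ of rank $r$ with arbitrarily large $\Delta$ which contain a closed subvariety $Z$ of $\mu$-stable vector bundles with
$$\dim Z\ge\tfrac12\Delta-c' .$$
If $K_S$ is not numerically a rational multiple of $H$, one can achieve $\dim Z\ge\frac12\Delta+c''\sqrt\Delta$ with a fixed $c''>0$.
\end{proposition}

\begin{proof}
Let $h$ be the smallest positive degree of a divisor with respect to $H$, attained by $L_0$. Choose a divisor $D\not\equiv0$ with $D\cdot H=0$ and $K_S\cdot D\le0$. In the second case we can take $K_S\cdot D<0$. By the Hodge index theorem $D^2<0$. Put $L=\sO_S(L_0+nD)$ with $n\gg0$. Effective divisors of degree $h$ lie in finitely many numerical classes, so $H^0(L)=0$. The space $W=H^1(L^{-1})$ has dimension at least
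$$-\chi(L^{-1})=-\tfrac12L\cdot(L+K_S)-\chi(\sO_S).$$
Each subspace $U\subset W$ of dimension $r-1$ defines an extension
$$0\to U^*\otimes\sO_S\to E_U\to L\to0,$$
and the $E_U$ form a family of vector bundles over the Grassmannian of such subspaces. The connecting map $\Hom(U^*\otimes\sO_S,\sO_S)\to W$ is injective and $\Hom(L,\sO_S)=0$. Hence $\Hom(E_U,\sO_S)=0$.

Suppose that $E_U$ is not $\mu$-stable. Then it has a proper saturated subsheaf $F$ of positive degree, hence of degree at least $h=\deg E_U$. The quotient $G=E_U/F$ has degree at most $0$. Since $F$ is not contained in $U^*\otimes\sO_S$, the map $U^*\otimes\sO_S\to G$ is generically surjective. So there is an injection $\sO_S^{\rk G}\to G^{**}$, and for degree reasons its determinant has no zeros. Thus $G^{**}$ is trivial, which contradicts $\Hom(E_U,\sO_S)=0$.

As $H^0(E_U)=U^*$, the bundle $E_U$ determines $U$. So the Grassmannian maps injectively onto a closed subvariety $Z$ of the moduli space. We have $\Delta=-(r-1)L^2$ and
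$$\dim Z=(r-1)(\dim W-r+1)\ge\tfrac12\Delta-\tfrac{r-1}2K_S\cdot L-(r-1)\big(\chi(\sO_S)+r-1\big).$$
Both claims follow, because $\Delta$ grows quadratically in $n$ and $K_S\cdot L=K_S\cdot L_0+nK_S\cdot D$.
\end{proof}

If $n$ is divisible by $r$, then after twisting by a line bundle all these examples have the same determinant $\sO_S(L_0)$.

\begin{example}
Let $S$ be a K3 surface with Picard group $\mathbb ZH$ and $H^2=2rs+2r-4$, where $s\ge1$. The moduli space $M$ with Mukai vector $v=(r,H,s)$ is non-empty of dimension $d=v^2+2=2r-2$, see [Yo01]. It consists of $\mu$-stable sheaves. If $E^{**}/E$ has length $l$, then $E^{**}$ is stable and its Mukai vector has square $2r-4-2rl$. This number is at least $-2$, so $l=0$. Thus $\partial M=\emptyset$, and $Z=M$ gives equality in Corollary \ref{K3}. Since $M$ is symplectic, the bound in Theorem \ref{rank} is attained as well.
\end{example}

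Proposition \ref{sharp} does not assume $p_g>0$. The proof of the upper bound, however, gives no information without a holomorphic $2$-form. It is natural to expect that the answer is the same.

\begin{conjecture}
Theorem \ref{main} also holds for surfaces with $p_g=0$.
\end{conjecture}

\begin{thebibliography}{CDSW02}

\bibitem[CDSW02]{CDSW} F. Cachazo, M. R. Douglas, N. Seiberg, E. Witten: Chiral rings and anomalies in supersymmetric gauge theory. J. High Energy Phys. 2002, no. 12, 071.

\bibitem[EK03]{EK} P. Etingof, V. Kac: On the Cachazo--Douglas--Seiberg--Witten conjecture for simple Lie algebras. Preprint, 2003.

\bibitem[GL96]{GL} D. Gieseker, J. Li: Moduli of high rank vector bundles over surfaces. J. Amer. Math. Soc. 9 (1996), 107--151.

\bibitem[HL10]{HL} D. Huybrechts, M. Lehn: The geometry of moduli spaces of sheaves. Second edition, Cambridge University Press, 2010.

\bibitem[La75]{La} S. G. Langton: Valuative criteria for families of vector bundles on algebraic varieties. Ann. of Math. 101 (1975), 88--110.

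\bibitem[Mu84]{Mu} S. Mukai: Symplectic structure of the moduli space of sheaves on an abelian or K3 surface. Invent. Math. 77 (1984), 101--116.

\bibitem[OG96]{OG} K. G. O'Grady: Moduli of vector bundles on projective surfaces: some basic results. Invent. Math. 123 (1996), 141--207.

\bibitem[Qi93]{Qi} Z. Qin: Equivalence classes of polarizations and moduli spaces of sheaves. J. Differential Geom. 37 (1993), 397--415.

\bibitem[Ty88]{Ty} A. N. Tyurin: Symplectic structures on the moduli spaces of vector bundles on algebraic surfaces with $p_g>0$. Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 813--852.

\bibitem[Yo01]{Yo} K. Yoshioka: Moduli spaces of stable sheaves on abelian surfaces. Math. Ann. 321 (2001), 817--884.

\end{thebibliography}

\end{document}
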